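\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\Bits}{\mathbb{B}}
\newcommand{\Zbit}{\mathbb{Z}_{\mathrm{bit}}}
\newcommand{\LTL}{\mathrm{LTL}}
\newcommand{\CTL}{\mathrm{CTL}}
\newcommand{\CTLs}{\mathrm{CTL}^{*}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\band}{\mathbin{\&}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}

\begin{document}

\title[Constraint Automata over Well-Quasi-Ordered Domains]{Constraint Automata over Well-Quasi-Ordered Domains:\\ From Self-Embeddings To Decision Procedures}
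\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a concrete domain well-quasi-ordered (wqo) if its self-embeddings induce a well-quasi-order on the tuples of each length. We show that this condition alone makes the automata-based approach work for linear time. Over every wqo domain, the satisfiable symbolic words have an $\omega$-regular approximation, and satisfiability for LTL with constraints is in \pspace{} for every bound on the number of variables and on the lookahead. If the domain is also automatic, the unrestricted logic is decidable, and so is nonemptiness of tree constraint automata on trees with countably many branches. The criterion covers the integers, strings with the prefix and lexicographic orders, all countable linear orders, and arrays over any of these. As an application, LTL over the integers with order and bitwise operations is \expspace-complete. We also show that decidability does not pass from linear to branching time. There is a wqo domain with three relations over which LTL is in \pspace{} and CTL with one variable is undecidable.
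\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

In this paper, we look for a property of concrete domains that explains when temporal logics with constraints are decidable. A concrete domain is a relational structure $\Dom$, such as $(\Zed,<)$. The logics $\LTL(\Dom)$, $\CTL(\Dom)$ and $\CTLs(\Dom)$ use its relations to compare the values of variables at nearby states. The area is surveyed in~\cite{DQ21}.

Two general conditions are in use. The first one guarantees that locally consistent constraints always have a global solution. It takes the form of the completion property~\cite{BC02,DD07} or of $\omega$-admissibility~\cite{LM07,BR22,DG26}, and it holds for $(\Rat,<)$ but not for $(\Zed,<)$. The second one asks that solvability be definable in a decidable second-order logic~\cite{CKL16}. It holds for $\Zed$, but it fails for the infinitely branching order tree~\cite{CFKL17}. Beyond these conditions, domains have been handled by dedicated arguments, for instance for integers~\cite{Cer94,DD07}, linear orders~\cite{ST11} and strings~\cite{KW15,DD16,Mic26}.

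The arguments for $\Zed$ follow one pattern. A model is abstracted by the constraints that it satisfies. The abstractions that come from models do not form a regular language, but some regular language contains them and is exact on regular objects. Demri and D'Souza~\cite{DD07} found such a language for words. Demri and Quaas~\cite{DQ25}, building on~\cite{LOS20}, use one for trees to prove that $\CTLs(\Zed)$ is \textsc{2ExpTime}-complete, and their condition on trees is checked branch by branch. This raises two questions. Which property of the domain makes a regular approximation exist? And does branching time always follow once linear time is understood?

We give a sufficient condition for the first question and answer the second one negatively. For tuples $a,b$ over $\Dom$, write $a\preceq b$ if some self-embedding of $\Dom$ maps $a$ to $b$. We say that $\Dom$ is a \emph{wqo domain} if $\preceq$ is a well-quasi-order on the tuples of each length. Over $\Zed$, this is Dickson's Lemma applied to the gaps between values.

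Our main positive result is that \emph{every} wqo domain has $\omega$-regular approximations (Theorem~\ref{thm-regular}). Consequently, $\LTL(\Dom)$ satisfiability is in \pspace{} once the number of variables and the lookahead are bounded, even when $\Dom$ is not computable. For automatic wqo domains, one algorithm handles all formulae, and it extends to trees with countably many branches (Theorem~\ref{thm-automatic}). Classical theorems on well-quasi-orders thus become decidability results. Higman's Lemma gives strings, Laver's Theorem gives all countable linear orders, and the theory of better-quasi-orders gives nested arrays (Section~\ref{sec-wqo}). In particular, $\Zed$ can be enriched with the bitwise operations on its binary representation. The resulting linear-time logic is \expspace-complete (Theorem~\ref{thm-bits}).

For branching time, every satisfiable $\CTLs$ formula over a wqo domain has a finite certificate (Theorem~\ref{thm-certificate}). Nevertheless, for every infinite set $A$ of positive integers we construct a wqo domain $\Dom_A$ such that $\LTL(\Dom_A)$ satisfiability is in \pspace{} while $A$ reduces to $\CTL(\Dom_A)$ satisfiability (Theorem~\ref{thm-separation}). To our knowledge, this is the first concrete domain that separates the two problems. So the step from words to trees made in~\cite{DQ25} has no domain-independent counterpart. We do not prove decidability of full $\CTLs$ for any new domain, and by Theorem~\ref{thm-separation} our criterion cannot do so by itself.

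\section{Temporal Logics with Concrete Domains}
\label{sec-logics}

\subsection{Constraints and logics}
A \emph{concrete domain} is a nonempty countable structure $\Dom=(D,R_1,\dots,R_m)$ with finitely many relations, one of which is equality. A structure with infinitely many relations, such as $\Zed$ with all its constants, is handled through the finite reduct that a given formula mentions.

A \emph{term} $\X^i x$ denotes the value of the variable $x$ after $i$ steps. A \emph{constraint} is a Boolean combination of atoms $R_j(t_1,\dots,t_n)$ over terms. The logics $\LTL(\Dom)$, $\CTL(\Dom)$ and $\CTLs(\Dom)$ are defined as in~\cite[Section 2]{DQ25}, with the relations of $\Dom$ in place of those of $\Zed$. We also allow propositional variables. Models are total Kripke structures whose worlds assign values in $D$ to the variables, and for $\LTL(\Dom)$ they are infinite sequences of such assignments. The \emph{width} of a formula with $\beta$ variables and terms $\X^i x$, $i\leq N$, is $\beta(N+1)$.

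\subsection{Constraint automata}
A \emph{tree constraint automaton} (TCA) with $k$ variables has a finite set $Q$ of locations, some of them initial, a priority in $\Nat$ for each location, and finitely many transitions
\[
(q,(\Theta_0,q_0),\dots,(\Theta_{d-1},q_{d-1})).
\]
Here $d\geq 1$ may depend on the transition, and each $\Theta_l$ is a constraint on $k$ current and $k$ next values. A \emph{configuration} is a pair $(q,c)\in Q\times D^k$. A \emph{run} is a tree of configurations in which every node $(q,c)$ has children $(q_0,c_0),\dots,(q_{d-1},c_{d-1})$ for some transition as above, with $\Dom\models\Theta_l(c,c_l)$ for all $l$. It is \emph{accepting} if on every branch the least priority seen infinitely often is even. The automaton is \emph{nonempty} if some accepting run starts in an initial location. \emph{Word constraint automata} are those with $d=1$ throughout. For them we use the B\"uchi condition, to which the parity condition reduces by guessing.

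The following translations are standard and do not depend on the domain; see~\cite{DD07} and~\cite[Sections 5 and 6]{DQ25}. They store the last $N+1$ assignments in the variables and treat constraints as letters.

\begin{prop}\label{prop-translation}\hfill
\begin{description}
\item[(I)] For every $\LTL(\Dom)$ formula of width $k$ there is a word constraint automaton with $k$ variables that is nonempty iff the formula is satisfiable. Its locations and transitions have polynomial size and can be recognised in polynomial space.
\item[(II)] From a $\CTLs(\Dom)$ formula one can compute a TCA that is nonempty iff the formula is satisfiable.
\end{description}
\end{prop}

\paragraph{Symbolic words.}
The \emph{type} of a tuple is the set of atoms that it satisfies. Let $T_k$ be the finite set of types of tuples in $D^{2k}$. For $w=\theta_1\cdots\theta_n\in T_k^*$ and $c,c'\in D^k$, we write $c\step{w}c'$ if there are $c=c_0,\dots,c_n=c'$ such that each $(c_{t-1},c_t)$ has type $\theta_t$. A word $\theta_1\theta_2\cdots\in T_k^\omega$ is \emph{satisfiable} if there is an infinite sequence $c_0,c_1,\dots$ with this property.

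\section{Well-Quasi-Ordered Domains}
\label{sec-wqo}

\subsection{Definition and basic properties}
A \emph{self-embedding} of $\Dom$ is a map $e:D\to D$ that preserves every relation and its complement. It acts on tuples entry by entry. Self-embeddings are closed under composition, so
\[
a\preceq b \quad\text{iff}\quad e(a)=b \text{ for some self-embedding } e
\]
defines a quasi-order on each $D^n$. Recall that a quasi-order is a \emph{wqo} if every infinite sequence $a_0,a_1,\dots$ has $i<j$ with $a_i\preceq a_j$.

\begin{defi}
$\Dom$ is a \emph{wqo domain} if $\preceq$ is a wqo on $D^n$ for every $n\geq1$.
\end{defi}

For instance, $\Nat$ with the successor relation is not a wqo domain, since the pairs $(0,n)$ form an antichain. A set is \emph{directed} if any two of its elements have a common upper bound in it. The next lemma is classical.

\begin{lem}\label{lem-wqo}
In a wqo, every increasing sequence of upward-closed sets is eventually constant, and every subset is a finite union of directed sets.
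\end{lem}
\begin{proof}
A strictly increasing sequence $U_0\subsetneq U_1\subsetneq\cdots$ gives elements $a_i\in U_{i+1}\setminus U_i$ without an increasing pair. This proves the first claim. For the second one, let $Z$ be a subset. It is itself a wqo, so its downward-closed subsets are well-founded under inclusion. Suppose that $Y$ is a minimal such subset that is not a finite union of directed sets. Then some $a,b\in Y$ have no common upper bound in $Y$. So $Y$ is the union of the two smaller downward-closed sets $\{y\in Y\mid a\not\preceq y\}$ and $\{y\in Y\mid b\not\preceq y\}$, a contradiction.
\end{proof}

\begin{lem}\label{lem-pump}\hfill
\begin{description}
\item[(I)] If $c\step{w}c'$ and $e$ is a self-embedding, then $e(c)\step{w}e(c')$.
\item[(II)] If $c_0\step{u}c\step{v}c'$ with $v$ nonempty and $c\preceq c'$, then $uv^\omega$ is satisfiable.
\end{description}
\end{lem}
\begin{proof}
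Self-embeddings preserve types, which gives (I). If $c'=e(c)$, then $e^n(c)\step{v}e^{n+1}(c)$ for all $n$ by (I), which gives (II).
\end{proof}

\subsection{Examples}
To iterate constructions, we use the stronger notion of a better-quasi-order (bqo); see~\cite{Mil85}. Only the following facts are needed. Every bqo is a wqo. Finite quasi-orders and $\Nat$ are bqos. Bqos are closed under finite unions and products, under taking finite words with the subword order, and under taking upward-closed subsets ordered by $\supseteq$. If the elements of a quasi-order have codes in a bqo, and $a\preceq b$ whenever the code of $a$ is below that of $b$, then $\preceq$ is a bqo. Finally, countable linear orders coloured with a fixed finite set form a bqo under embeddings~\cite{Lav71}. We call $\Dom$ a \emph{bqo domain} if $\preceq$ is a bqo on every $D^n$.

\begin{prop}\label{prop-examples}
The following are bqo domains.
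\begin{description}
\item[(I)] Every $\omega$-categorical structure, and in particular every finite one.
\item[(II)] $(\Zed,<)$ with finitely many constants and congruences.
\item[(III)] Every countable linear order with finitely many unary predicates.
\item[(IV)] $\Sigma^*$, for a finite alphabet $\Sigma$, with the prefix order, the lexicographic order and the relation $|u\sqcap v|\leq|u'\sqcap v'|$, where $\sqcap$ is the longest common prefix.
\end{description}
\end{prop}
\begin{proof}
(I) There are finitely many orbits of $n$-tuples under automorphisms.

(II) Let $M$ bound the absolute values of the constants and let $r$ be a common multiple of the moduli. Append $-M$ and $M$ to each tuple. Suppose that $a$ and $b$ have the same order type, the same residues modulo $r$ and the same entries in $[-M,M]$, and that each gap between consecutive entries of $a$ is at most the corresponding gap in $b$. Then a piecewise translation by multiples of $r$ is a self-embedding that maps $a$ to $b$.

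(III) A tuple cuts the order into at most $n+1$ open intervals. If $a$ and $b$ have the same type and each interval of $a$ embeds into the corresponding interval of $b$, then $a\preceq b$.

(IV) Write $a=(w_1,\dots,w_n)$ as a word of columns, padding the shorter strings with $\#$. The \emph{state} after $d$ columns is the set of pairs $(i,j)$ such that $|w_i\sqcap w_j|\geq d$. It shrinks as $d$ grows, and it is determined by the previous state and the column. Code $a$ by its columns followed by an end marker, each labelled with the state before it. Suppose that the code of $a$ is a subword of the code of $b$. Between two consecutive matched letters, and before the first one, the state in $b$ is the same at both ends and is therefore constant. Hence $b$ arises from $a$ by inserting, after each prefix $u$ of some $w_i$, a block $f(u)$ whose length depends only on $|u|$. Extend $f$ to all of $\Sigma^*$, keeping this property, and let $e$ insert $f(u)$ after every prefix $u$ of its argument. Then $|e(u)\sqcap e(v)|$ is a strictly increasing function of $|u\sqcap v|$, and the first differing letters are unchanged. So $e$ is a self-embedding, and $e(a)=b$.
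\end{proof}

\paragraph{Arrays.}
Let $\Dom$ have an element $0$ named by a unary relation. An \emph{array} is a map $x:\Nat\to D$ that is $0$ almost everywhere. For a tuple $a$ of $n$ arrays, $a(p)\in D^n$ is its \emph{column} at position $p$. For a constraint $\Theta$ on $n$ values, put
\[
\last_\Theta(a)=\sup\{p\mid \Dom\models\Theta(a(p))\}\in\Nat\cup\{-\infty,+\infty\}.
\]
The domain $\Arr(\Dom)$ consists of the arrays, with any finite number of relations of the form $\last_\Theta(a)\leq\last_{\Theta'}(a)$. These express every pointwise constraint $\forall p\ \Theta(a(p))$, as well as lexicographic comparisons.

Let $\pi:\Nat\to\Nat$ be onto with finite fibres, and suppose that $\varphi(i)=\max\pi^{-1}(i)$ is strictly increasing. Given self-embeddings $e_p$ of $\Dom$, the map $e$ defined by
\[
e(x)(p)=e_p(x(\pi(p)))
\]
is called a \emph{stretching}. It satisfies $\last_\Theta(e(a))=\varphi(\last_\Theta(a))$, with $\varphi(\pm\infty)=\pm\infty$. So it is a self-embedding of $\Arr(\Dom)$.

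\begin{prop}\label{prop-arrays}
If $\Dom$ is a bqo domain, then so is $\Arr(\Dom)$. Moreover, every infinite sequence of $n$-tuples of arrays contains a tuple and a later one that is its image under a stretching.
\end{prop}
\begin{proof}
List the columns of $a$ as $a_1,\dots,a_\ell$, from the highest nonzero one down to position $0$. Let $U_j$ be the upward closure of $\{\bar0,a_1,\dots,a_j\}$ in $D^n$. Code $a$ by the word
\[
(a_1,U_0)\cdots(a_\ell,U_{\ell-1})(\$,U_\ell).
\]
Compare first components by $\preceq$, with $\$$ comparable only to itself, and second components by $\supseteq$. The codes form a bqo under the subword order.

Suppose that the code of $a$ embeds into that of $b$, with its $j$th letter sent to the $f(j)$th one. Then $a_j\preceq b_{f(j)}$ for $j\leq\ell$, and for $j\leq\ell+1$ all the columns $b_h$ with $h<f(j)$ belong to $U_{j-1}$. Thus every unmatched column of $b$ is $\bar0$ or dominates a column of $a$ that is matched at a higher position. Define $\pi$ as follows. A matched position goes to its partner. An unmatched one goes to the position of such a column of $a$, or to position $\ell$ if its column is $\bar0$. The positions above the listed columns of $b$ go in order to $\ell,\ell+1,\dots$. Then $\varphi$ is strictly increasing and $a(\pi(p))\preceq b(p)$ for all $p$. So a stretching maps $a$ to $b$.
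\end{proof}

\begin{exa}\label{ex-arrays}
Arrays over $\{0,1\}$ are natural numbers in binary, with their usual order and all bitwise operations. Arrays over $(\Nat,<,0)$ are positive integers given by their prime exponents, with divisibility, gcd, lcm and the comparison of largest prime factors.
\end{exa}

\section{Regular Approximations of Satisfiable Words}
\label{sec-regular}

This section contains our main positive result. We fix a wqo domain $\Dom$ and $k\geq1$.

\begin{thm}\label{thm-regular}
There is an $\omega$-regular language $K\subseteq T_k^\omega$ that contains every satisfiable word and whose ultimately periodic members are all satisfiable.
\end{thm}

The proof considers the premises of Lemma~\ref{lem-pump}(II) as a language of finite words:
\[
L=\{u\$v \mid u,v\in T_k^*,\ \text{and } c_0\step{u}c\step{v}c' \text{ for some } c_0,c,c' \text{ with } c\preceq c'\}.
\]
The condition $c\preceq c'$ is not preserved when a self-embedding is applied to the pair $(c,c')$. We get around this by decomposing it into directed pieces.

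\begin{lem}\label{lem-loops}
$L$ is regular.
\end{lem}
\begin{proof}
Write the elements of $D^{3k}$ as triples $(c,c',m)$ of $k$-tuples, where $m$ stands for the values at a cut in the word. Let $Z=\{(c,c',m)\mid c\preceq c'\}$. By Lemma~\ref{lem-wqo}, applied to $D^{3k}$, we have $Z=Z_1\cup\dots\cup Z_r$ with each $Z_j$ directed. For $u,v\in T_k^*$, define
\begin{align*}
A_u&=\{(c,c',m)\mid\exists c_0\ \ c_0\step{u}m\}, &
B_{u\$v}&=\{(c,c',m)\mid m\step{u}c\step{v}c'\},\\
A_{u\$v}&=\{(c,c',m)\mid\exists c_0\ \ c_0\step{u}c\step{v}m\}, &
B_v&=\{(c,c',m)\mid m\step{v}c'\}.
\end{align*}
These sets are upward closed by Lemma~\ref{lem-pump}(I). If $xy$ contains exactly one $\$$, then $xy\in L$ iff $A_x\cap B_y\cap Z\neq\emptyset$. A directed set that meets two upward-closed sets also meets their intersection. Therefore
\[
xy\in L\quad\text{iff}\quad\text{for some } j,\ A_x\cap Z_j\neq\emptyset\ \text{ and }\ B_y\cap Z_j\neq\emptyset .
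\]
So for $x$ with at most one $\$$, the quotient $x^{-1}L$ depends only on whether $\$$ occurs in $x$ and on the set $\{j\mid A_x\cap Z_j\neq\emptyset\}$. All other quotients are empty. Hence $L$ has finitely many quotients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-regular}]
Let $h$ be the syntactic morphism of $L$, restricted to $T_k^+$. Whether $u\$v\in L$ depends only on $h(u)$ and $h(v)$. Call a pair $(s,f)$ in the image of $h$ \emph{good} if $sf=s$, $ff=f$, and $u\$v\in L$ whenever $h(u)=s$ and $h(v)=f$. Put
\[
K=\bigcup_{(s,f)\text{ good}}h^{-1}(s)\,\big(h^{-1}(f)\big)^\omega .
\]

Let $w$ be satisfiable. By Ramsey's Theorem, $w=uv_1v_2\cdots$ with $h(u)=s$, $h(v_i)=f$ for all $i$, $sf=s$ and $ff=f$. In a solution of $w$, let $c_i$ be the tuple reached after $uv_1\cdots v_i$. There are $i<j$ with $c_i\preceq c_j$. Then $uv_1\cdots v_i\,\$\,v_{i+1}\cdots v_j$ belongs to $L$, and its two parts have images $s$ and $f$. So $(s,f)$ is good and $w\in K$.

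Conversely, let $w=xy^\omega$ belong to $K$, say $w=uv_1v_2\cdots$ for a good pair $(s,f)$. Two of the cuts in this factorisation lie beyond $x$ and are congruent modulo $|y|$. They give $w=u'(v')^\omega$ with $h(u')=s$ and $h(v')=f$. Thus $u'\$v'\in L$, and $w$ is satisfiable by Lemma~\ref{lem-pump}(II).
\end{proof}

\begin{cor}\label{cor-pspace}
For every wqo domain $\Dom$ and every $k$, nonemptiness of word constraint automata with $k$ variables is in \textsc{PTime}, and satisfiability of $\LTL(\Dom)$ formulae of width at most $k$ is in \pspace.
\end{cor}
\begin{proof}
Replace each constraint of the automaton by the types in $T_k$ that satisfy it. This gives a B\"uchi automaton over $T_k$. The constraint automaton is nonempty iff this B\"uchi automaton accepts a satisfiable word. That holds iff its language meets $K$, because a nonempty $\omega$-regular language has an ultimately periodic member. The alphabet $T_k$ and an automaton for $K$ are fixed. For formulae, search the product on the fly using Proposition~\ref{prop-translation}(I).
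\end{proof}

\section{Decision Procedures for Automatic Domains}
\label{sec-automatic}

The algorithm of Corollary~\ref{cor-pspace} has the language $K$ built in, so it depends on $k$. We now give one algorithm for all $k$. It works from an automatic presentation of $\Dom$ and never computes $\preceq$.

A domain is \emph{automatic} if its elements are coded by finite words, or by finite trees, so that the universe and the relations are recognised by synchronous finite automata. Relations recognised in this way are called \emph{regular}. They are effectively closed under first-order definitions, and their equality is decidable~\cite{BG00}. We use the following result, which holds for both words and trees.

\begin{prop}[To and Libkin~\cite{TL08}]\label{prop-tolibkin}
Let $\to$ be a relation whose transitive closure $\to^+$ is regular, and let $F$ be a regular set. From automata for $\to^+$ and $F$, one can compute an automaton for the set of elements from which some infinite $\to$-path visits $F$ infinitely often.
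\end{prop}

A run is \emph{thin} if it has countably many branches.

\begin{thm}\label{thm-automatic}
Let $\Dom$ be an automatic wqo domain. The following hold, uniformly in the presentation of $\Dom$.
\begin{description}
\item[(I)] The reachability relation of a word constraint automaton is effectively regular.
\item[(II)] Nonemptiness of word constraint automata and $\LTL(\Dom)$ satisfiability are decidable.
\item[(III)] It is decidable whether a TCA has a thin accepting run from an initial location.
\end{description}
\end{thm}
\begin{proof}
For (I) and (II) we allow more general guards, namely arbitrary regular upward-closed subsets of $D^{2k}$. Constraints define such sets.

For locations $q,q'$, let $R_n(q,q')$ be the set of pairs $(c,c')$ such that $(q,c)$ reaches $(q',c')$ in at least one and at most $n$ steps. It is effectively regular. It is upward closed, since a self-embedding can be applied to a whole path. By Lemma~\ref{lem-wqo}, there is $n$ such that $R_{n+1}(q,q')=R_n(q,q')$ for all $q,q'$. We can find such an $n$, and then $R_n$ is the transitive closure of the step relation. This proves (I). By Proposition~\ref{prop-tolibkin}, the set of configurations that start an accepting run is effectively regular. It is also upward closed. With Proposition~\ref{prop-translation}(I), this proves (II).

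For (III), let $W$ be a set of configurations. Define $\Phi(W)$ as the set of configurations that start an infinite path satisfying the parity condition, in which each step moves to one child for some transition whose other children can be chosen in $W$. The operator $\Phi$ is monotone. If $W$ is regular and upward closed, then so are the guards
\[
\Theta_i(c,c')\wedge\bigwedge_{l\neq i}\exists c''\,\big(\Theta_l(c,c'')\wedge(q_l,c'')\in W\big).
\]
By the previous paragraph, $\Phi(W)$ is then effectively regular and upward closed. So the increasing sequence $\Phi^n(\emptyset)$ is computable and reaches a fixed point $W$ by Lemma~\ref{lem-wqo}.

By induction on $n$, every configuration in $\Phi^n(\emptyset)$ starts a thin accepting run. Conversely, let $x$ be a node of an accepting run whose configuration is outside $W$. Suppose that the proper descendants of $x$ with configurations outside $W$ are pairwise comparable. Then one branch from $x$ contains them all, and this branch puts the configuration of $x$ in $\Phi(W)=W$. So two of these descendants are incomparable. Repeating the argument yields uncountably many branches. Hence $W$ is exactly the set of configurations that start a thin accepting run.
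\end{proof}

The domains in Proposition~\ref{prop-examples}(II) and (IV) are automatic over words. If $\Dom$ is automatic over words, then $\Arr(\Dom)$ is automatic over trees: code an array by a comb whose $p$th tooth codes the $p$th entry. So the theorem applies to both domains of Example~\ref{ex-arrays}.

\section{Complexity for the Integers with Bitwise Operations}
\label{sec-bits}

Let $\Zbit$ be $(\Zed,<,=,(=_d)_{d\in\Zed})$ extended with the graphs of the bitwise operations $\band$, $|$ and $\oplus$ on two's complement representations. Complementation $\mathord{\sim}x$ is $x\oplus(-1)$. Constants are written in binary.

\begin{thm}\label{thm-bits}
Satisfiability for $\LTL(\Zbit)$ is \expspace-complete.
\end{thm}

\subsection{Reduction to arrays of bits}
Let $\Bits=\Arr(\{0,1\})$, with its elements identified with natural numbers. Given a formula, choose $b$ such that its constants lie in $[-2^b,2^b)$. Represent $z\in\Zed$ by its sign, its $b$ lowest bits, and a number $\hat z\in\Nat$. This number is $\lfloor z/2^b\rfloor$ if $z\geq0$, and the bitwise complement of $\lfloor z/2^b\rfloor$ otherwise. The representation is a bijection onto $\{0,1\}^{b+1}\times\Nat$.

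Every atom becomes a Boolean combination, of polynomial size, of these $b+1$ bits and of relations of $\Bits$ between the numbers $\hat z$. Indeed, once the signs are fixed, a bitwise operation restricts the columns that may occur, and $<$ compares first the numbers $\hat z$ and then the low bits. Storing the bits in propositional variables, we get a polynomial reduction to $\LTL(\Bits)$. Letting stretchings act on $\hat z$ also shows that the finite reducts of $\Zbit$ are wqo domains.

For $a\in\Nat^n$ and $s\in\{0,1\}^n$, let $\tp_s(a)$ be the highest position at which $a$ has column $s$. It is $+\infty$ for $s=\bar0$, and $-\infty$ if $s$ does not occur. The \emph{profile} of $a$ lists the nonzero columns that occur, by decreasing top. It determines which constraints hold and the profiles of all subtuples, and stretchings preserve it. Every list of distinct nonzero columns is a profile.

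\begin{lem}\label{lem-finite-runs}
Consider a finite sequence of profiles of $2k$-tuples in which the second half of each profile agrees with the first half of the next one. Then there are $c_0,\dots,c_n\in\Nat^k$ such that the pairs $(c_t,c_{t+1})$ have these profiles.
\end{lem}
\begin{proof}
Two tuples with the same profile $s_1\cdots s_r$ read $s_1u_1\cdots s_ru_r$ and $s_1v_1\cdots s_rv_r$ from the highest position down, where $u_j,v_j\in\{\bar0,s_1,\dots,s_j\}^*$. Each of them can be stretched to $s_1u_1v_1\cdots s_ru_rv_r$. So we can append one step at a time, by applying one stretching to the sequence built so far and another one to a pair with the next profile.
\end{proof}

\subsection{A finite witness for nonemptiness}
Fix a word constraint automaton over $\Bits$. A \emph{lane} at step $t$ is a possible column $(s,s')$ of the pair $(c_t,c_{t+1})$. A \emph{witness} consists of a finite run $(q_0,c_0),\dots,(q_j,c_j)$ from an initial location, an index $i<j$ such that $q_i=q_j$ is accepting, and a finite set $M$ of positions. With $\mu=\max(M\cup\{-1\})$, we require the following.
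\begin{description}
\item[(W1)] $c_i$ and $c_j$ have the same column at each position of $M$.
\item[(W2)] For $i\leq t<j$, every nonzero lane that occurs in $(c_t,c_{t+1})$ at a position outside $M$ has its top above $\mu$.
\item[(W3)] $c_i$ and $c_j$ have the same profile. For each column $s$ in it, either $\tp_s(c_i)=\tp_s(c_j)\leq\mu$ or $\mu<\tp_s(c_i)<\tp_s(c_j)$.
\end{description}

\begin{lem}\label{lem-witness}
The automaton is nonempty iff it has a witness.
\end{lem}
\begin{proof}
``only if'': By Proposition~\ref{prop-arrays}, an accepting run has $i<j$ such that $q_i=q_j$ is accepting and $c_j$ is a stretching of $c_i$, with maps $\pi$ and $\varphi$. Since $\varphi$ is strictly increasing, its fixed points form an initial segment of $\Nat$, and $\varphi(p)>p$ elsewhere. If this segment is finite, take it as $M$. Otherwise, take any finite initial segment that contains all the nonzero columns of $c_0,\dots,c_j$. We have $\pi(p)=p$ on $M$, which gives (W1). Condition (W2) holds because $M$ is an initial segment, and (W3) follows from $\tp_s(c_j)=\varphi(\tp_s(c_i))$.

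``if'': We build an infinite run that repeats the profiles of the steps from $i$ to $j$. By (W3) and linear interpolation, there is an increasing bijection $g$ of $\Rat$ that fixes every $x\leq\mu$, satisfies $g(x)>x$ for $x>\mu$, and maps $\tp_s(c_i)$ to $\tp_s(c_j)$ for all $s$. Here $g(\pm\infty)=\pm\infty$. As $g$ has finitely many linear pieces and no real fixed point above $\mu$, we have $g^n(x)\to+\infty$ for $x>\mu$. Give each lane $\varepsilon$ a \emph{level} at each step:
\[
\lambda_t(\varepsilon)=\tp_\varepsilon(c_t,c_{t+1})\ \text{ for } t<j,\qquad
\lambda_t(\varepsilon)=g(\lambda_{t-(j-i)}(\varepsilon))\ \text{ for } t\geq j .
\]
Only finitely many levels lie below any rational bound. Moreover, for all $t\geq1$ and all columns $s$,
\begin{equation}\label{eq-max}
\max_{s'}\lambda_{t-1}(s',s)=\max_{s'}\lambda_t(s,s').
\end{equation}
For $t<j$ both sides are $\tp_s(c_t)$. For $t=j$ they are $\tp_s(c_j)$ and $g(\tp_s(c_i))$. For $t>j$, apply $g$ to an earlier instance.

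A \emph{track of level $r$} is an infinite sequence of columns $s_0s_1\cdots$ with $\lambda_t(s_t,s_{t+1})\geq r$ for all $t$. For each finite level $r$, we choose finitely many tracks of level $r$ that together pass through all the pairs $(t,\varepsilon)$ with $\lambda_t(\varepsilon)=r$.
\begin{itemize}
\item If $r\in M$, take the columns of $c_0,\dots,c_j$ at position $r$ and then repeat the part from $i$ to $j$, which is possible by (W1). This is a track of level $r$ since $g(x)\geq x$. It passes through all the required pairs, since $g(x)=r$ only for $x=r$.
\item If $r\notin M$, there are only finitely many such pairs. For $r>\mu$ this follows from $g^n(x)\to+\infty$. For $r\leq\mu$, (W2) shows that they all have $t<i$. By~\eqref{eq-max}, each pair extends backwards and forwards to a track of level $r$.
\end{itemize}
List the chosen tracks by increasing level. The list has length at most $\omega$. Define a new sequence of tuples whose columns at position $p$ are given by the $p$th track, and are $\bar0$ if there is none.

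At step $t$, a track whose level exceeds all the finite values of $\lambda_t$ must use the zero lane. So the new tuples consist of natural numbers. A lane of level $-\infty$ is not used. A lane of finite level $r$ is used by a track of level $r$ and by no track of higher level. Distinct lanes at one step have distinct finite levels. Hence the profile of step $t$ lists the lanes by decreasing $\lambda_t$, and it is the profile of the corresponding step of the witness. The new sequence therefore gives an accepting run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bits}]
For the upper bound, take the automaton of Proposition~\ref{prop-translation}(I) over $\Bits$. Add $k+1$ variables that never change and that hold $c_i$ and the set $M$. Conditions (W1)--(W3) can be read off the profiles of the steps of the enlarged run. By Lemma~\ref{lem-finite-runs}, it suffices to guess these profiles one after another, checking that they agree on their overlaps. A profile has size $2^{O(k)}$. So the existence of a witness is decidable in nondeterministic exponential space, and Savitch's Theorem applies.

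For the lower bound, consider a deterministic Turing machine that starts on a blank tape of $2^n$ cells and loops once it accepts. Deciding acceptance is \expspace-hard when the machine and $n$, in unary, are the input. Propositional variables store the state and the $n$ bits of the head position. The integer variables $u,a_1,\dots,a_n$ never change. A bit position $p$ of $u$ represents the cell with address $a_1(p)\cdots a_n(p)$. For each tape symbol $\gamma$ there is a variable $y_\gamma$. Initially it equals $u$ if $\gamma$ is the blank and $0$ otherwise.

At every step, we require $h_0=u$, and $h_l=h_{l-1}\band a_l$ or $h_l=h_{l-1}\band\mathord{\sim}a_l$ according to the $l$th bit of the head position. We also require $h_n\neq0$. A transition that reads $\gamma$ and writes $\gamma'$ imposes
\[
h_n\band y_\gamma=h_n,\qquad \X y_{\gamma'}=y_{\gamma'}\mathbin{|}h_n,\qquad \X y_\delta=y_\delta\band\mathord{\sim}h_n\ \text{ for }\delta\neq\gamma',
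\]
with auxiliary variables for nested terms. Finally, an accepting state must be reached. By induction, a bit position of $u$ belongs to $y_\gamma$ iff its cell contains $\gamma$. Since $h_n\neq0$, every model simulates the machine. Conversely, an accepting computation gives a model in which $u$ has one bit position for each address.
\end{proof}

\section{Branching Time over Well-Quasi-Ordered Domains}
\label{sec-branching}

\subsection{Finite certificates}
We first show that the regular model property survives on arbitrary trees. A \emph{certificate} for a TCA is a finite graph whose vertices $v$ carry configurations $(q_v,c_v)$, at least one with an initial location. Each vertex $v$ comes with a transition $(q_v,(\Theta_0,q_0),\dots,(\Theta_{d-1},q_{d-1}))$, with tuples $c_0,\dots,c_{d-1}$ and with successors $v_0,\dots,v_{d-1}$ such that
\[
\Dom\models\Theta_l(c_v,c_l),\qquad q_{v_l}=q_l,\qquad c_{v_l}\preceq c_l\qquad\text{for all } l<d .
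\]
Every infinite path in the graph must satisfy the parity condition.

\begin{thm}\label{thm-certificate}
Over a wqo domain, a TCA is nonempty iff it has a certificate.
\end{thm}
\begin{proof}
Unfold a certificate from a vertex with an initial location, and attach a self-embedding to each node, starting with the identity. A node for the vertex $v$ with self-embedding $e$ gets the configuration $(q_v,e(c_v))$. Its $l$th child gets the self-embedding $e\circ e_l$, where $e_l(c_{v_l})=c_l$. This is an accepting run.

For the converse, recall that all infinite paths of a graph satisfy the parity condition iff the graph has a signature assignment~\cite{EJ91,Wal02}. This is a map $\sig$ from vertices to tuples of ordinals indexed by the odd priorities. Along each edge from a vertex of priority $p$, the truncation of $\sig$ to the indices at most $p$ does not increase lexicographically, and it decreases if $p$ is odd.

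Take a signature assignment for an accepting run. For nodes $x,y$, put $x\sqsubseteq y$ if they have the same location, the tuple of $x$ is below that of $y$ for $\preceq$, and $\sig(x)\leq\sig(y)$ componentwise. This is a finite product of wqos. So there is a finite set $V$ of nodes, containing the root, such that every node is above some member of $V$. Redirect each edge leaving a node of $V$ to a member of $V$ below its target. The map $\sig$ is still a signature assignment, and we obtain a certificate.
\end{proof}

The proof works with any wqo contained in $\preceq$. By Proposition~\ref{prop-translation}(II), $\CTLs(\Dom)$ satisfiability is therefore recursively enumerable whenever $\Dom$ is computable and $\preceq$ contains a wqo that is recursively enumerable, uniformly in the arity. The next theorem shows that decidability can fail.

\begin{thm}\label{thm-separation}
For every infinite set $A$ of positive integers, there is a wqo domain $\Dom_A$, with two binary relations and one unary relation besides equality, such that:
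\begin{description}
\item[(I)] satisfiability for $\LTL(\Dom_A)$ is in \pspace{} and does not depend on $A$;
\item[(II)] $A$ many-one reduces to satisfiability for $\CTL(\Dom_A)$ formulae with one variable.
\end{description}
\end{thm}

The idea is that $A$ only decides which infinite binary trees occur in the domain. A symbolic word cannot force a deep binary tree, so it learns nothing about $A$. The rest of this section carries this out while keeping the domain well-quasi-ordered.

\subsection{Construction of the domain}
Consider finite rooted trees in which every point has at most one $0$-child and at most one $1$-child. Write $x<_iy$ if $y$ lies in the subtree of the $i$-child of $x$, and say that $y$ is \emph{on side $i$} of $x$. Write $x\wedge y$ for the closest common ancestor. Substructures are the subsets closed under $\wedge$, and $m$ points generate fewer than $2m$ points. A \emph{graph tree} is a countable structure $(T,<_0,<_1,\wedge,S_0,S_1,P)$ whose finitely generated substructures are such trees, with $S_i\subseteq{<_i}$ and $P\subseteq T$. The pairs in $S_0\cup S_1$ are its \emph{edges}.

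\begin{lem}\label{lem-amalgam}
Two finite graph trees $B$ and $C$ with a common substructure $I$ embed into one finite graph tree, where they intersect exactly in $I$ and every edge is an edge of $B$ or of $C$.
\end{lem}
\begin{proof}
The tree $B$ arises from $I$ in two ways. Points are inserted between a point of $I$ and its parent in $I$, or above the root, each with a possibly empty subtree on its other side. And subtrees are attached at the unused sides of points of $I$. The same holds for $C$. Where both insert points, put those of $B$ above those of $C$. Where both attach a subtree, or if $I$ is empty, add a fresh point with the two subtrees as its sides.
\end{proof}

Fix an enumeration $j_1,j_2,\dots$ of $A$. An \emph{$n$-labelling} of a graph tree gives each point $x$ a \emph{rank} $\rho(x)\in\{0,\dots,n\}$, a \emph{strict side} $\sigma(x)\in\{0,1\}$, and possibly a \emph{tag} $(j,t)$. A tag must satisfy $j\in\{j_1,\dots,j_{\rho(x)}\}$ and $t\in\Zed/j\Zed$, and a tagged point is in $P$ iff $t=0$. The labelling must obey one rule.
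\begin{description}
\item[(R)] If $S_{\sigma(x)}(x,y)$, then either $\rho(y)<\rho(x)$, or $\rho(y)=\rho(x)$ and the tags of $x$ and $y$ are $(j,t)$ and $(j,t+1)$ for some $j,t$.
\end{description}
Each rank allows finitely many labels. The rule concerns only edges, so Lemma~\ref{lem-amalgam} also holds for $n$-labelled graph trees. Let $U_n$ be their Fra\"iss\'e limit~\cite[Section 7.1]{Hod93}. It has the following \emph{extension property}: for every $n$-labelled graph tree $T$, each label-preserving embedding of a finite substructure of $T$ into $U_n$ extends to all of $T$.

The domain $\Dom_A$ is the disjoint union of countably many copies of each $U_n$, in the signature $\{=,S_0,S_1,P\}$. The tree order and the labels are not part of the signature.

\begin{lem}\label{lem-DA-wqo}
$\Dom_A$ is a wqo domain.
\end{lem}
\begin{proof}
Fix $m$. For $a\in U_n^m$ and $b\in U_{n'}^m$, put $(n,a)\leq(n',b)$ if some embedding $U_n\to U_{n'}$ for the signature of $\Dom_A$ maps $a$ to $b$. It suffices to show that $\leq$ is a wqo for every $m$. Indeed, a tuple of $\Dom_A$ splits into blocks according to the copies that contain its entries, there are finitely many ways to split, and a finite product of wqos is a wqo. The copies that the tuple does not meet can be sent to unused copies of themselves.

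Take an infinite sequence of pairs $(n,a)$ and extend each tuple to an enumeration of the substructure that it generates. Passing to a subsequence, we may assume that $n$ does not decrease and that all the tuples enumerate isomorphic graph trees in the same way. We may also assume that each coordinate is either \emph{constant}, with the same label throughout, or \emph{growing}, with ranks that tend to infinity. Let $r$ be the largest rank of a constant coordinate, or $-1$ if there is none. After dropping some initial terms, all growing coordinates have rank above $r$.

Let $(n,a)$ be the first term, and let $(n',b)$ be a later term whose growing coordinates have rank above $n+1$. If there is no growing coordinate, then $U_n$ is $n'$-labelled and $a\mapsto b$ preserves labels, so the extension property applies. Otherwise $n'>n+1$, and we relabel $U_n$ as follows.
\begin{itemize}
\item Each entry of $a$ gets the label of the corresponding entry of $b$.
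\item Let $x$ be a point of rank above $r$ that is not in $a$ but is an ancestor of an entry of $a$. Since $a$ is closed under $\wedge$, one side of $x$ contains no entry of $a$. This becomes the strict side of $x$, and $x$ gets rank $n+1$ and no tag.
\item All other points keep their labels.
\end{itemize}
In particular, the points of rank at most $r$ keep their labels. We check (R) for an edge from $x$ to $y$ on the new strict side of $x$.
\begin{enumerate}
\item If $x$ had rank at most $r$, then so had $y$, and both labels are unchanged.
\item Let $x$ be a growing entry of $a$. If $y$ is in $a$, then (R) holds because it holds in $b$. Otherwise, the new rank of $y$ is at most $n+1$, which is below that of $x$.
\item If $x$ is a relabelled ancestor, then $y$ is neither an entry of $a$ nor an ancestor of one. So $y$ keeps a rank of at most $n$.
\item In the remaining case, $x$ is neither an entry of $a$ nor an ancestor of one. The same holds for $y$, and both labels are unchanged.
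\end{enumerate}
We have obtained an $n'$-labelling of $U_n$ for which $a\mapsto b$ preserves labels. By the extension property, $(n,a)\leq(n',b)$.
\end{proof}

\subsection{The final step}
Call \emph{window} a finite graph tree generated by two marked $k$-tuples. It has fewer than $4k$ points. A sequence of windows is \emph{consistent} if the substructure generated by the second tuple of each window is isomorphic, as a marked structure, to the one generated by the first tuple of the next window.

\begin{lem}\label{lem-DA-words}
A symbolic word is satisfiable in $\Dom_A$ iff it is the sequence of types of the marked tuples in a consistent sequence of windows.
\end{lem}
\begin{proof}
``only if'': The copies that make up $\Dom_A$ can be hung from an infinite path of fresh points, forming one graph tree. Given a solution $c_0,c_1,\dots$, take the substructures generated by the pairs $(c_t,c_{t+1})$.

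``if'': Amalgamate the windows one after another along their overlaps, using Lemma~\ref{lem-amalgam}. The union is a graph tree $T$ that contains a solution. Each edge of $T$ lies in a window, and the windows that contain a given point are consecutive. So every finite subgraph of $T$ has pathwidth less than $4k$.

Let $Y_0=\emptyset$, and let $Y_{h+1}$ be the set of points $x$ such that, for some $i$, all the $S_i$-successors of $x$ are in $Y_h$. These sets increase with $h$. A point outside $Y_{h+1}$ has successors outside $Y_h$ on both sides, and its two sides are disjoint. By induction, a point outside $Y_h$ is the root of a subgraph that is a complete binary tree of height $h$. Such a tree has pathwidth $\lceil h/2\rceil$~\cite{Bod98}. Hence $Y_{8k}=T$.

Give $x$ the least rank $h$ such that $x\in Y_{h+1}$, a strict side that witnesses this, and no tag. This is an $8k$-labelling, so $T$ embeds into $U_{8k}$.
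\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-separation}]
The domain is wqo by Lemma~\ref{lem-DA-wqo}. Windows have polynomial size and do not depend on $A$. By Lemma~\ref{lem-DA-words}, (I) follows by guessing a consistent sequence of windows along a run of the automaton from Proposition~\ref{prop-translation}(I).

For (II), write $P$ for the state formula $\E\,P(x)$, and let $\psi_j$ be
\[
P\ \wedge\ \A\G\big(\E\,S_0(x,\X x)\wedge\E\,S_1(x,\X x)\big)\ \wedge\
\A\G\Big(P\rightarrow(\A\X)^jP\wedge\bigwedge_{0<i<j}(\A\X)^i\neg P\Big).
\]
We claim that $\psi_j$ is satisfiable iff $j\in A$.

Suppose that $j=j_n$. Take the infinite full binary tree, with $S_i$ leading to the $i$-child and with $P$ holding at the depths divisible by $j$. Give each point rank $n$, strict side $0$ and the tag $(j,\text{depth}\bmod j)$. This is an $n$-labelling, so the tree embeds into $U_n$ and yields a model of $\psi_j$.

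Conversely, take a model of $\psi_j$. Build a path from its initial world by always moving along an edge on the strict side of the current value of $x$. By (R), the ranks do not increase, so they are eventually constant. From then on the tags are $(j',t),(j',t+1),\dots$ for some $j'\in A$. So $P$ eventually holds exactly on one residue class modulo $j'$. By $\psi_j$, it holds exactly at the multiples of $j$. Hence $j=j'\in A$.
\end{proof}

If the enumeration of $A$ is computable, then the amalgamation above is effective and $\Dom_A$ has a computable presentation. So the separation already occurs for computable domains.

\section{Related Work}
\label{sec-related}

\subsection{Well-quasi-orders and regular approximations}
Well-quasi-orders have been applied to particular domains before. \v{C}er\=ans~\cite{Cer94} uses one for the integers. The closest work in method is by Kartzow and Weidner~\cite{KW15}, who combine a wqo with a stretching argument to find loops over the infinitely branching order tree. Exibard, Filiot and Khalimov~\cite{EFK22} take the existence of $\omega$-regular approximations as a hypothesis on the domain, and derive results on register-bounded synthesis from it. Theorem~\ref{thm-regular} gives a structural reason for such approximations to exist.

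The saturation in Theorem~\ref{thm-automatic}(I) follows the usual argument for well-structured transition systems~\cite{FS01}. In that setting, repeated reachability is undecidable in general~\cite{May03}. The difference here is that \emph{pairs} of configurations are well-quasi-ordered and the step relation is upward closed as a set of pairs. Decompositions into directed sets are used to build finite automata in~\cite{CLM18}, and the encoding of ultimately periodic words by $u\$v$ comes from~\cite{CNP93}. Well-quasi-orders induced by self-embeddings appear in the study of equivariant polynomial ideals~\cite{GL24}. For finite $\Dom$, our stretchings are the ordered surjections of Sam and Snowden~\cite{SS17}, read from the highest position down.

\subsection{Particular domains}
For a bounded width, Corollary~\ref{cor-pspace} recovers the \pspace{} bounds of~\cite{DD07} for $\Zed$ and of~\cite{DD16} for strings over a finite alphabet. Those papers, like~\cite{ST11,KW15}, also obtain \pspace{} for unbounded width. No such bound holds for all wqo domains, by Theorem~\ref{thm-bits}. Michaliszyn~\cite{Mic26} has recently shown that LTL over binary strings with both the prefix and the suffix order is \pspace-complete, and that adding infix incomparability makes reachability undecidable. We do not know whether the decidable one of these two domains is wqo.

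\section{Concluding Remarks}
\label{sec-conclusion}

We have shown that one property of a concrete domain, well-quasi-ordering under self-embeddings, yields regular approximations for words (Theorem~\ref{thm-regular}). For automatic domains, it yields decision procedures for words and thin trees (Theorem~\ref{thm-automatic}). This led us to the \expspace-completeness of LTL over the integers with bitwise operations (Theorem~\ref{thm-bits}). On arbitrary trees, the same property gives finite certificates (Theorem~\ref{thm-certificate}) but not decidability (Theorem~\ref{thm-separation}). The domains $\Dom_A$ all have the same satisfiable symbolic words, so no condition on symbolic words alone can characterise the domains with a decidable branching-time logic.

The criterion is a sufficient one, and we make no claim that it is necessary. Two questions remain open. Is $\CTLs(\Dom)$ decidable for every \emph{automatic} wqo domain? And is $\CTLs(\Zbit)$ decidable? A positive answer to the second question would extend the decidability of $\CTLs(\Zed)$~\cite{CKL16,DQ25} to bitwise operations.

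\end{document}
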